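\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\ju}[1]{[\![{#1}]\!]}
\newcommand{\vct}[1]{\mathbf{#1}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\dvg}{\mathrm{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\Fhin}{\mathcal{F}_{h}^{I}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Te}{\mathcal{T}_e}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\va}{\vct{a}}
\newcommand{\vb}{\vct{b}}
\newcommand{\vG}{\vct{G}}
\newcommand{\vH}{\vct{H}}
\newcommand{\vhH}{\hat{\vH}^{\Delta}}
\newcommand{\vtH}{\tilde{\vH}}
\newcommand{\vtHdel}{\vtH^{\Delta}}
\newcommand{\vj}{\vct{j}}
\newcommand{\vn}{\hat{\vct{n}}}
\newcommand{\vp}{\vct{p}}
\newcommand{\vu}{\vct{u}}
\newcommand{\vw}{\vct{w}}
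\newcommand{\vx}{\vct{x}}
\newcommand{\vy}{\vct{y}}
\newcommand{\vzero}{\vct{0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[A contrast- and degree-robust error estimator]{A contrast- and degree-robust equilibrated error estimator for magnetostatic problems with arbitrary piecewise constant permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an equilibrated \textit{a posteriori} error estimator for N\'ed\'elec discretisations of three-dimensional magnetostatic problems. It bounds the energy error from above with constant one, and its efficiency index is bounded in terms of the shape-regularity of the mesh alone. The bound is thus uniform in the polynomial degree and in the piecewise constant permeability, and no quasi-monotonicity is assumed. The equilibrated field contains explicit singular functions. It is obtained from problems on single elements and faces, a small eigenvalue problem per edge, and one graph Laplacian system with one unknown per element. If the last system is omitted, the estimator is local, constant-free and degree-robust, and its local efficiency constant grows at most like the fourth root of the contrast. We prove that no local estimator has a better exponent, and that no equilibration by piecewise polynomials of fixed degree on the given mesh, local or global, is contrast-robust.
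\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with \textit{a posteriori} error control for N\'ed\'elec approximations of $\nabla\times(\mu^{-1}\nabla\times\vu)=\vj$ when the permeability $\mu$ is piecewise constant. In devices that combine air and ferromagnetic parts, the contrast $\max\mu/\min\mu$ spans several orders of magnitude, so it matters how the error bounds depend on $\mu$.

Estimators based on the Prager--Synge identity \cite{prager47} satisfy, apart from data oscillation,
\begin{align*}
\text{error}\leq\text{estimator}\leq C_{\mathrm{eff}}\,\text{error}.
\end{align*}
Braess and Sch\"oberl \cite{braess08} constructed such an estimator for the lowest-order N\'ed\'elec element. Gedicke, Geevers and Perugia \cite{gedicke20} treated arbitrary degrees, with a constant $C_{\mathrm{eff}}$ that depends on the shape-regularity of the mesh, on the degree, and on $\mu$. The dependence on the degree was removed by the same authors together with Sch\"oberl \cite{gedicke21} and, by a different construction for $\mu=1$, by Chaumont-Frelet and Vohral\'ik \cite{chaumont23b}. Both methods solve high-order problems on vertex patches. The degree-robust estimators of \cite{chaumont22,chaumont23a} work on edge patches, but their upper bounds contain additional constants. None of these results gives an efficiency constant independent of $\mu$.

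Contrast-independent bounds for conforming methods are classically proved under a restriction on the arrangement of the coefficient, such as quasi-monotonicity; see \cite{bernardi00,petzoldt02} for diffusion problems and \cite{cai15} for $H(\curl)$ problems. For diffusion problems, the restriction can be avoided by using nonconforming elements \cite{cai17}, or by changing the norm or the scheme \cite{vohralik11}. For the standard method there is a real obstruction. Li \cite{li26} recently proved, for conforming linear elements in two dimensions, that the product of the reliability and efficiency constants of any locally computable estimator grows at least like the fourth root of the contrast.

Here we remove the dependence on $\mu$ and on the degree simultaneously. Our main result, Theorems~\ref{thm:rel} and~\ref{thm:eff}, is a constant-free estimator for which $C_{\mathrm{eff}}$ \emph{depends on the shape-regularity only}, for every positive piecewise constant $\mu$. Its only nonlocal part is a graph Laplacian system with one unknown per element, whose matrix does not depend on the degree. The sizes of all problems to be solved are independent of $\mu$, and all integrals are available in closed form. Without the graph problem, we obtain a local estimator that is locally efficient with constant $CQ^{1/4}$ (Theorem~\ref{thm:loc}). Here $C$ depends on the shape-regularity only, and $Q$, which never exceeds the contrast, measures the lack of quasi-monotonicity around \emph{edges}; no condition at vertices appears. This variant already sharpens the efficiency theorems of \cite{gedicke20,gedicke21}, and it needs no vertex-patch problems.

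We keep the element and face problems of \cite{gedicke20}. They reduce equilibration to finding a scalar function with prescribed jumps. As in \cite{ern20,gedicke21}, we localise this task by a partition of unity. The new ingredient is an explicit lifting of the jumps on an edge patch that is stable uniformly in $\mu$ and in the degree (Lemma~\ref{lem:lift}). It contains fractional powers of the distance to the edge, which imitate the interface singularities described by Kellogg \cite{kellogg75}. The graph problem is in the spirit of the network models for high-contrast media in \cite{keller87,borcea98}.

Section~\ref{sec:fem} fixes the problem and its discretisation. The estimator is derived in Section~\ref{sec:est}, listed as an algorithm in Section~\ref{sec:summary}, and analysed in Section~\ref{sec:eff}. Section~\ref{sec:examples} shows by two examples that neither the non-polynomial functions nor the nonlocal step can be dispensed with. Section~\ref{sec:conclusion} contains concluding remarks.

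\section{The magnetostatic problem and its discretisation}
\label{sec:fem}
The setting is that of \cite{gedicke20}. The domain $\Omega\subset\mathbb{R}^3$ is a bounded, simply connected Lipschitz polyhedron with connected boundary, $\mu$ is a scalar function bounded above and below by positive constants, and $\vj\in L^2(\Omega)^3$ is divergence-free. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the $L^2$ inner product and norm on a set $\omega$. The magnetic field is $\vH:=\mu^{-1}\nabla\times\vu$, where $\vu\in H_0(\curl;\Omega)$ is the divergence-free solution of
\begin{align*}
(\mu^{-1}\nabla\times\vu,\nabla\times\vw)_\Omega&=(\vj,\vw)_\Omega &&\forall\vw\in H_0(\curl;\Omega).
\end{align*}
In particular, $\nabla\times\vH=\vj$.

Let $\Th$ be a conforming tetrahedral mesh of $\Omega$. Its shape-regularity is the largest ratio between the diameter $h_T$ and the inradius of an element $T$. With $P_k(T)$ the polynomials of degree at most $k$, the N\'ed\'elec and Raviart--Thomas spaces are
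\begin{align*}
R_k(T):=P_{k-1}(T)^3+\vx\times P_{k-1}(T)^3,\qquad D_k(T):=P_{k-1}(T)^3+\vx P_{k-1}(T).
\end{align*}
The corresponding discontinuous spaces are $P_k^{-1}(\Th)$, $R_k^{-1}(\Th)$ and $D_k^{-1}(\Th)$. Their subspaces conforming in $H^1$, $H(\curl)$ and $H(\dvg)$ are $P_k(\Th)$, $R_k(\Th)$ and $D_k(\Th)$, and a further subscript $0$ indicates homogeneous boundary conditions. For $k\geq1$, the discrete field is $\vH_h:=\mu^{-1}\nabla\times\vu_h$, where $\vu_h\in R_{k,0}(\Th)$ is orthogonal to $\nabla P_{k,0}(\Th)$ and satisfies
\begin{align*}
(\mu^{-1}\nabla\times\vu_h,\nabla\times\vw)_\Omega&=(\vj,\vw)_\Omega &&\forall\vw\in R_{k,0}(\Th).
\end{align*}
The quantity to be estimated is $\|\mu^{1/2}(\vH-\vH_h)\|_\Omega$.

Let $H^1(\Th)$ be the space of element-wise $H^1$ functions, let $\nabla_h$ be the element-wise gradient, and put
\begin{align*}
\|v\|_{1,T}^2:=\|\nabla v\|_T^2+h_T^{-2}\|v\|_T^2.
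\end{align*}
The set of internal faces is $\Fhin$. Each $f\in\Fhin$ has two neighbours $T^\pm$ and a unit normal $\vn_f$ pointing out of $T^+$. For scalar or vector fields we set $\ju{v}_f:=(v|_{T^+}-v|_{T^-})|_f$ and $\ju{v}:=(\ju{v}_f)_{f\in\Fhin}$.

Finally, $\Eh$ is the set of all \emph{oriented} edges $e=(\va,\vb)$, including those on $\partial\Omega$. Every geometric edge thus occurs twice, and an element has twelve oriented edges. The length of $e$ is $h_e$, the set of elements having $e$ as an edge is $\Te$, and their union is $\omega_e$. The cardinality of $\Te$ and the ratios $h_T/h_e$, $T\in\Te$, are bounded in terms of the shape-regularity.

\section{A contrast-robust equilibrated error estimator}
\label{sec:est}
The upper bound rests on the Prager--Synge inequality.

\begin{thm}[{\cite[Thm.~10]{braess08}}]
\label{thm:PS}
If $\vtH\in H(\curl;\Omega)$ and $\nabla\times\vtH=\vj$, then, for all $\vw\in H_0(\curl;\Omega)$,
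\begin{align*}
\|\mu^{1/2}(\vH-\mu^{-1}\nabla\times\vw)\|_\Omega\leq\|\mu^{1/2}(\vtH-\mu^{-1}\nabla\times\vw)\|_\Omega.
\end{align*}
\end{thm}

Our task is to find a computable $\vtH$ for which this inequality, with $\vw=\vu_h$, can be reversed up to a factor independent of $\mu$ and $k$.

\subsection{Assumptions}
We fix a degree $k'\geq k$ and work under the two hypotheses of \cite{gedicke20}:
\begin{itemize}
\item[A1.] On each $T\in\Th$, the permeability equals a constant $\mu_T>0$.
\item[A2.] The divergence-free current density $\vj$ belongs to $D_{k'}(\Th)$.
\end{itemize}
Nothing is assumed about the size or the arrangement of the values $\mu_T$. If A2 fails, one can compute $\vu_h$ from a divergence-free approximation of $\vj$ in $D_{k'}(\Th)$. All results then apply to the exact field $\vH'$ of that approximation, and the triangle inequality adds the oscillation term $\|\mu^{1/2}(\vH-\vH')\|_\Omega$ discussed in \cite[Section~3.1]{gedicke20}.

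Throughout this section and the appendix, $C$ denotes a positive constant that depends \emph{only on the shape-regularity} of $\Th$.

\subsection{Construction of the error estimator}

\subsubsection{Reduction to a problem with prescribed jumps}
Following \cite{gedicke20}, we define $\vhH\in R_{k'}^{-1}(\Th)$ by
\begin{align}
\label{eq:elem}
\nabla\times\vhH=\vj-\nabla\times\vH_h\ \text{ in }T,\qquad(\vhH,\nabla\psi)_T=0\quad\forall\psi\in P_{k'}(T),
\end{align}
for $T\in\Th$, and then $\lambda_f\in P_{k'}(f)$ by
\begin{align}
\label{eq:face}
-\vn_f\times\nabla_f\lambda_f=\vn_f\times\ju{\vH_h+\vhH}_f,\qquad(\lambda_f,1)_f=0,
\end{align}
for $f\in\Fhin$, where $\nabla_f$ is the tangential gradient. We write $\lambda:=(\lambda_f)_{f\in\Fhin}$. The next lemma collects what we use from earlier work.

\begin{lem}[\cite{gedicke20,gedicke21}]
\label{lem:known}
Problems \eqref{eq:elem} and \eqref{eq:face} are uniquely solvable, and there is a $\phi^*\in H^1(\Th)$ with
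\begin{align}
\label{eq:phistar}
\vH-\vH_h=\vhH+\nabla_h\phi^*,\qquad\ju{\phi^*}=\lambda,
\end{align}
and
\begin{align}
\label{eq:elembound}
\|\vhH\|_T+\|\nabla\phi^*\|_T&\leq C\|\vH-\vH_h\|_T &&\forall T\in\Th.
\end{align}
\end{lem}

\begin{proof}
It is shown in \cite[Section~3.2]{gedicke20} that the problems are uniquely solvable and that some $\phi\in P^{-1}_{k'}(\Th)$ satisfies $\ju{\phi}=\lambda$ and $\nabla\times(\vH_h+\vhH+\nabla_h\phi)=\vj$ in $\Omega$. Since $\Omega$ is simply connected, $\vH-\vH_h-\vhH-\nabla_h\phi=\nabla\alpha$ with $\alpha\in H^1(\Omega)$. We take $\phi^*:=\phi+\alpha$.

By \cite[Lemma~4.1]{gedicke21}, a consequence of \cite{costabel10}, for each $\vG'\in H(\curl;T)$ with $\nabla\times\vG'\in D_{k'}(T)$ there is a $\vG\in R_{k'}(T)$ with the same curl and $\|\vG\|_T\leq C\|\vG'\|_T$, where $C$ depends only on the shape-regularity of $T$. By \eqref{eq:elem}, $\vhH|_T$ has the smallest norm among the fields in $R_{k'}(T)$ with its curl. The choice $\vG'=\vH-\vH_h$ therefore bounds $\vhH$, and \eqref{eq:phistar} then bounds $\nabla\phi^*$.
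\end{proof}

Suppose that $\phi\in H^1(\Th)$ has the jumps $\lambda-\ju{c}$ for some $c\in P_0^{-1}(\Th)$. Then $\phi+c-\phi^*\in H^1(\Omega)$ and
\begin{align}
\label{eq:equil}
\vH_h+\vhH+\nabla_h\phi=\vH+\nabla(\phi+c-\phi^*),
\end{align}
so this field is admissible in Theorem~\ref{thm:PS}. It remains to choose $c$ and to lift the jumps with little weighted energy.

\subsubsection{Coordinates and a partition of unity on edge patches}
Fix $e=(\va,\vb)\in\Eh$. We number the elements of $\Te$ consecutively around $e$ as $T_1,\dots,T_n$, so that $T_i$ has the vertices $\va,\vb,\vp_{i-1},\vp_i$, and we let $f_i$ be the face with the vertices $\va,\vb,\vp_i$. If $e\not\subset\partial\Omega$, then $\vp_n=\vp_0$, indices are read modulo $n$, and we set $I:=\{1,\dots,n\}$. If $e\subset\partial\Omega$, we set $I:=\{1,\dots,n-1\}$. In both cases, the internal faces containing $e$ are the $f_i$ with $i\in I$, and $f_i$ separates $T_i$ from $T_{i+1}$.

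On $T_i$ we use the collapsed coordinates $(\rho,r,t)\in(0,1)^3$, cf.\ \cite{duffy82}, given by
\begin{align*}
\vx=\va+\rho\big[(1-r)(\vb-\va)+r(\vp(t)-\va)\big],\qquad\vp(t):=(1-t)\vp_{i-1}+t\vp_i,
\end{align*}
and we identify functions with their pull-backs. The edge $e$ corresponds to $r=0$, the faces $f_{i-1}$ and $f_i$ to $t=0$ and $t=1$, and the other two faces to $\rho=1$ and $r=1$. The elements $T_i$ and $T_{i+1}$ induce the same coordinates $(\rho,r)$ on $f_i$. The pull-back of an $H^1(T_i)$ function lies in $H^1((s,1)^2\times(0,1))$ for every $s\in(0,1)$. Define
\begin{align*}
\delta=(\delta_1,\delta_2,\delta_3):=(r\rho\,\partial_\rho,\ r\partial_r,\ \partial_t),\qquad
\|v\|_*^2:=\int_{(0,1)^3}|v|^2\,\frac{\dd\rho\dd r\dd t}{r}.
\end{align*}
Functions of $(\rho,r)$ are regarded as constant in $t$. Let $J$ be the matrix with the columns $(1-r)(\vb-\va)+r(\vp(t)-\va)$, $\vp(t)-\vb$, and $\vp_i-\vp_{i-1}$. These have length at most $h_{T_i}$, and $|\det J|=6|T_i|$. Hence all singular values of $J$ are comparable to $h_e$. Since $\delta v=\rho rJ^{\top}\nabla v$ and the volume element is $6|T_i|\rho^2r$, we get
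\begin{align}
\label{eq:norm}
\|\nabla v\|_{T_i}^2=6|T_i|\,\|J^{-\top}\delta v\|_*^2,\qquad
C^{-1}h_e\|\delta v\|_*^2\leq\|\nabla v\|_{T_i}^2\leq Ch_e\|\delta v\|_*^2.
\end{align}
The angular mean $\bar v:=\int_0^1v\dd t$ commutes with $\delta_1$ and $\delta_2$, and, for $t_0\in\{0,1\}$,
\begin{align}
\label{eq:mean}
\|\bar v\|_*\leq\|v\|_*,\qquad\|v-\bar v\|_*\leq\|\delta_3v\|_*,\qquad\|v|_{t=t_0}-\bar v\|_*\leq\|\delta_3v\|_*.
\end{align}

With $\theta_\va\in P_1(\Th)$ the hat function of the vertex $\va$, we set, away from the vertices,
\begin{align*}
\chi_e:=\frac{\theta_\va\theta_\vb}{1-\theta_\va}.
\end{align*}
This function equals $(1-\rho)(1-r)$ on $\omega_e$. It vanishes on all elements and faces that do not contain $e$. Summing first over $\vb$ and then over $\va$ gives $\sum_{e\in\Eh}\chi_e=\sum_\va\theta_\va=1$. Although $\chi_e$ is discontinuous at $\va$, it is a multiplier of $H^1$.

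\begin{lem}
\label{lem:mult}
For $T\in\Te$ and $v\in H^1(T)$, we have $\chi_ev\in H^1(T)$ and
\begin{align*}
h_e^{1/2}\|\delta(\chi_ev)\|_*\leq C\|v\|_{1,T}.
\end{align*}
\end{lem}

\begin{proof}
By density, we may assume that $v$ is smooth up to the boundary. Since $\delta\chi_e=-(r\rho(1-r),\,r(1-\rho),\,0)$,
\begin{align*}
\|\delta(\chi_ev)\|_*\leq\|\delta v\|_*+\|r\rho v\|_*+\|r(1-\rho)v\|_*.
\end{align*}
If $w(1)=0$, then $\int_0^1w^2\dd\rho=-2\int_0^1\rho ww'\dd\rho$, which gives Hardy's inequality $\int_0^1w^2\dd\rho\leq4\int_0^1(\rho w')^2\dd\rho$. For $w=(1-\rho)v$ it yields
\begin{align*}
\|r(1-\rho)v\|_*\leq2\|\delta_1v\|_*+2\|r\rho v\|_*.
\end{align*}
The claim follows from \eqref{eq:norm} and $6|T|\,\|r\rho v\|_*^2=\|v\|_T^2$.
\end{proof}

\subsubsection{A radial averaging operator}
For $0\leq\gamma\leq\frac12$ and a function $y$ of $(\rho,r)$, let
\begin{align*}
(S_\gamma y)(\rho,r):=\gamma\int_r^1\Big(\frac rs\Big)^{\gamma}y(\rho,s)\,\frac{\dd s}{s}.
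\end{align*}
In particular, $S_0=0$. On polynomials, $S_\gamma$ is given explicitly by
\begin{align}
\label{eq:Spoly}
S_\gamma\Big(\sum_{l\geq0}y_l(\rho)r^l\Big)=(1-r^\gamma)\,y_0(\rho)+\sum_{l\geq1}\frac{\gamma}{l-\gamma}(r^\gamma-r^l)\,y_l(\rho).
\end{align}
The following lemma shows that $S_\gamma y$ minimises $\|\delta_2z\|_*+\gamma\|y-z\|_*$, up to an absolute factor, among the functions $z$ that vanish at $r=1$. The degree of $y$ plays no role.

\begin{lem}
\label{lem:radial}
Let $y$ be a polynomial in $(\rho,r)$. Let $z$ belong to $H^1((s,1)^2)$ for all $s\in(0,1)$ and vanish at $r=1$. Then
\begin{subequations}
\begin{align}
\delta_2S_\gamma y&=\gamma(S_\gamma y-y),\label{eq:Sa}\\
\|\delta_1S_\gamma y\|_*&\leq\|\gamma\,\delta_1y\|_*,\label{eq:Sb}\\
\|\delta_2S_\gamma y\|_*&\leq\|\delta_2z\|_*+2\|\gamma(y-z)\|_*,\label{eq:Sc}\\
\|\delta_2S_\gamma\chi_e\|_*^2&=\frac{\gamma}{6(1+\gamma)}.\label{eq:Sd}
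\end{align}
\end{subequations}
\end{lem}

\begin{proof}
We may assume that $\gamma>0$. Differentiation gives \eqref{eq:Sa}. If a function $v$ is extended by zero to $r>1$, then
\begin{align*}
(S_\gamma v)(\rho,r)=\gamma\int_1^\infty\tau^{-\gamma-1}v(\rho,\tau r)\dd\tau.
\end{align*}
The measure $\mathrm{d}r/r$ is invariant under dilations, so Minkowski's inequality yields
\begin{align}
\label{eq:mink}
\|S_\gamma v\|_*\leq\|v\|_*,\qquad\|rS_\gamma v\|_*\leq\gamma\int_1^\infty\tau^{-\gamma-2}\dd\tau\,\|rv\|_*\leq\gamma\|rv\|_*.
\end{align}
The second bound with $v=\rho\,\partial_\rho y$ is \eqref{eq:Sb}.

For \eqref{eq:Sc}, assume that the right-hand side is finite. The function $d:=S_\gamma y-z$ vanishes at $r=1$ and, by \eqref{eq:Sa}, satisfies
\begin{align*}
r\partial_rd-\gamma d=F:=\gamma(z-y)-\delta_2z.
\end{align*}
Solving this ordinary differential equation for almost every $\rho$ gives $\gamma d=-S_\gamma F$. Hence $\delta_2S_\gamma y=-S_\gamma F+\gamma(z-y)$, and \eqref{eq:Sc} follows from the first bound in \eqref{eq:mink}.

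Finally, \eqref{eq:Spoly} gives $\delta_2S_\gamma\chi_e=\frac{\gamma}{1-\gamma}(1-\rho)(r-r^\gamma)$, and
\begin{align*}
\int_0^1(r-r^\gamma)^2\,\frac{\dd r}{r}=\frac12-\frac{2}{1+\gamma}+\frac1{2\gamma}=\frac{(1-\gamma)^2}{2\gamma(1+\gamma)}.
\end{align*}
This proves \eqref{eq:Sd}.
\end{proof}

\subsubsection{Lifting of the jumps on an edge patch}
\label{sec:lift}
Write $\mu_i:=\mu_{T_i}$. For $i\in I$, let $m_i:=\min\{\mu_i,\mu_{i+1}\}$, and let $K_i\in\{T_i,T_{i+1}\}$ be an element on which $\mu=m_i$. Define $\mD:\mathbb{R}^n\to\mathbb{R}^I$ and two diagonal matrices by
\begin{align*}
(\mD x)_i:=x_{i+1}-x_i,\qquad\mM:=\operatorname{diag}(\mu_i)_{i=1}^n,\qquad\mN:=\operatorname{diag}(m_i)_{i\in I},
\end{align*}
and put $|x|_\mM^2:=x^\top\mM x$ and $|x|_\mN^2:=x^\top\mN x$. Since $m_i\leq\mu_i$ and $m_i\leq\mu_{i+1}$, we have $|\mD x|_\mN\leq2|x|_\mM$. The matrix
\begin{align}
\label{eq:A}
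\mA:=\tfrac1{16}\,\mM^{-1}\mD^\top\mN\mD
\end{align}
is self-adjoint in the $\mM$ inner product, and its spectrum lies in $[0,\frac14]$. Let $q_1,\dots,q_n$ be $\mM$-orthonormal eigenvectors with eigenvalues $\gamma_1^2,\dots,\gamma_n^2$, where $0\leq\gamma_\nu\leq\frac12$, and let $\Gamma:=\mA^{1/2}$, that is, $\Gamma q_\nu=\gamma_\nu q_\nu$. Then
\begin{align}
\label{eq:Gamma}
|\Gamma x|_\mM=\tfrac14|\mD x|_\mN\leq\tfrac12|x|_\mM,
\end{align}
and the kernel of $\Gamma$ is spanned by $\mathbf 1:=(1,\dots,1)^\top$. For tuples of functions, we write $\|V\|_\mM^2:=\sum_{i=1}^n\mu_i\|V_i\|_*^2$ and $\|V\|_\mN^2:=\sum_{i\in I}m_i\|V_i\|_*^2$.

We also use the polynomial extension from a single face of \cite{munoz97}. If $f$ is a face of $T$ with opposite vertex $\vp$, and $g\in P_{k'}(f)$, it reads
\begin{align}
\label{eq:E}
(E_{f,T}\,g)(\vx):=\frac1{|f|}\int_fg\big(\vx+\theta_\vp(\vx)(\vy-\vp)\big)\dd\vy,\qquad\vx\in T.
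\end{align}
This function lies in $P_{k'}(T)$ and equals $g$ on $f$, and constants are extended by constants. The stability of $E_{f,T}$ is recalled, with a proof, in Lemma~\ref{lem:ext}.

Now let $g=(g_f)_{f\in\Fhin}$ be any family with $g_f\in P_{k'}(f)$. For $i\in I$, set $g_i:=g_{f_i}$ if $T_{i+1}$ is the element $T^+$ of $f_i$, and $g_i:=-g_{f_i}$ otherwise. We first extend each $g_i$ to the side of smaller permeability and localise it:
\begin{align}
\label{eq:X}
X_i:=\chi_e\,E_{f_i,K_i}\,g_i,\qquad i\in I.
\end{align}
In the coordinates of $K_i$, this is a polynomial of degree at most $k'+1$ in each of $\rho,r,t$. Next, we fit one value per element to the angular means $\bar X=(\bar X_i)_{i\in I}$:
\begin{align}
\label{eq:Y}
Y(\rho,r):=\operatorname{arg\,min}\big\{|\mD x-\bar X(\rho,r)|_\mN\;:\;x\in\mathbb{R}^n,\ \mathbf 1^\top\mM x=0\big\}.
\end{align}
Thus $Y$ is the product of a constant matrix with $\bar X$, and $\mD Y$ is the $\mN$-orthogonal projection of $\bar X$ onto the range of $\mD$. We then average each eigenmode of $Y$ with its own exponent:
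\begin{align}
\label{eq:U}
U:=\sum_{\nu=1}^nq_\nu\,S_{\gamma_\nu}(q_\nu^\top\mM Y).
\end{align}
Finally, let $\beta_i:=-t$ if $K_i=T_i$ and $\beta_i:=1-t$ if $K_i=T_{i+1}$. The lifting $\phi_e(g)$ is zero outside $\omega_e$, and
\begin{align}
\label{eq:phie}
\phi_e(g)|_{T_l}:=U_l+\sum_{i\in I:\,K_i=T_l}\beta_i\,\big(X_i-(\mD U)_i\big),\qquad l=1,\dots,n.
\end{align}
If $I$ is empty, this means $U=0$ and $\phi_e(g)=0$. All these objects depend linearly on $g$, so that
\begin{align}
\label{eq:semi}
|g|_e:=h_e^{1/2}\|\delta_2U\|_\mM,\qquad|g|_h:=\Big(\sum_{e\in\Eh}|g|_e^2\Big)^{1/2}
\end{align}
are seminorms induced by symmetric bilinear forms. They are finite by \eqref{eq:Spoly}.

\begin{lem}[robust lifting]
\label{lem:lift}
Let $g$ be as above and suppose that $g=\ju{\psi}$ for some $\psi\in H^1(\Th)$. Then $\phi_e(g)\in H^1(\Th)$, $\ju{\phi_e(g)}_f=\chi_eg_f$ for all $f\in\Fhin$, and
\begin{align}
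\label{eq:lift}
\|\mu^{1/2}\nabla_h\phi_e(g)\|_{\omega_e}^2+|g|_e^2\leq C\sum_{T\in\Te}\mu_T\|\psi\|_{1,T}^2.
\end{align}
\end{lem}

\begin{proof}
\emph{1.} We begin with a bound that does not involve $\psi$. We have $|\beta_i|\leq1$, $\delta\beta_i=(0,0,-1)$, and $\delta_3U=0$. Moreover, $\mu=m_i$ on $K_i$, and the sum in \eqref{eq:phie} has at most two terms. Hence \eqref{eq:norm} and \eqref{eq:Gamma} give
\begin{align*}
h_e^{-1/2}\|\mu^{1/2}\nabla_h\phi_e(g)\|_{\omega_e}\leq C\big(\|\delta_1U\|_\mM+\|\delta_2U\|_\mM+\|\delta X\|_\mN+\|X-\mD U\|_\mN\big).
\end{align*}
We apply \eqref{eq:Sb} to each eigenmode, and then use \eqref{eq:Gamma}, the projection property of $\mD Y$, and \eqref{eq:mean}:
\begin{align*}
\|\delta_1U\|_\mM\leq\|\Gamma\delta_1Y\|_\mM=\tfrac14\|\delta_1\mD Y\|_\mN\leq\tfrac14\|\delta_1\bar X\|_\mN\leq\tfrac14\|\delta_1X\|_\mN.
\end{align*}
By \eqref{eq:Sa}, $\delta_2U=\Gamma(U-Y)$, and therefore $\|\mD(Y-U)\|_\mN=4\|\delta_2U\|_\mM$. Together with \eqref{eq:mean}, this gives
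\begin{align*}
\|X-\mD U\|_\mN\leq\|\delta_3X\|_\mN+\|\bar X-\mD Y\|_\mN+4\|\delta_2U\|_\mM.
\end{align*}
Altogether,
\begin{align}
\label{eq:basic}
\|\mu^{1/2}\nabla_h\phi_e(g)\|_{\omega_e}\leq Ch_e^{1/2}\big(\|\delta X\|_\mN+\|\bar X-\mD Y\|_\mN+\|\delta_2U\|_\mM\big).
\end{align}
To prove \eqref{eq:lift}, it suffices to bound each of the three terms in brackets by $C\Psi$, where $\Psi^2:=h_e^{-1}\sum_{i=1}^n\mu_i\|\psi\|_{1,T_i}^2$.

\emph{2.} Lemmas~\ref{lem:mult} and~\ref{lem:ext} give $h_e\|\delta X_i\|_*^2\leq C(\|\psi\|_{1,T_i}^2+\|\psi\|_{1,T_{i+1}}^2)$. We multiply this by $m_i$ and sum over $i\in I$. We also apply Lemma~\ref{lem:mult} to $Z_i:=(\chi_e\psi)|_{T_i}$, $i=1,\dots,n$. The result is
\begin{align}
\label{eq:XZ}
\|\delta X\|_\mN+\|\delta Z\|_\mM\leq C\Psi.
\end{align}

\emph{3.} As functions of $(\rho,r)$, the traces on $f_i$ satisfy $X_i|_{f_i}=\chi_eg_i=Z_{i+1}|_{t=0}-Z_i|_{t=1}$. Consequently,
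\begin{align*}
\bar X_i-(\mD\bar Z)_i=(\bar X_i-X_i|_{f_i})+(Z_{i+1}|_{t=0}-\bar Z_{i+1})-(Z_i|_{t=1}-\bar Z_i),
\end{align*}
and \eqref{eq:mean} and \eqref{eq:XZ} imply $\|\bar X-\mD\bar Z\|_\mN\leq C\Psi$. At each point $(\rho,r)$, the vector $\bar X-\mD Y$ is $\mN$-orthogonal to the range of $\mD$. Hence, by \eqref{eq:Gamma},
\begin{align}
\label{eq:pyth}
\|\bar X-\mD Y\|_\mN^2+16\,\|\Gamma(Y-\bar Z)\|_\mM^2=\|\bar X-\mD\bar Z\|_\mN^2\leq C\Psi^2.
\end{align}

\emph{4.} The tuple $\bar Z$ vanishes at $r=1$. We may therefore use \eqref{eq:Sc} with $\gamma=\gamma_\nu$, $y=q_\nu^\top\mM Y$ and $z=q_\nu^\top\mM\bar Z$. Taking the Euclidean norm over $\nu$, we obtain from \eqref{eq:mean}, \eqref{eq:XZ} and \eqref{eq:pyth} that
\begin{align*}
\|\delta_2U\|_\mM\leq\|\delta_2\bar Z\|_\mM+2\|\Gamma(Y-\bar Z)\|_\mM\leq C\Psi.
\end{align*}
This completes the proof of \eqref{eq:lift}.

\emph{5.} On each $T_l$, the function $\phi_e(g)$ is bounded, and it is smooth up to the boundary away from $e$. Its gradient is square-integrable by \eqref{eq:lift}. So it belongs to $H^1(T_l)$, and its traces can be read off pointwise. Both $X$ and $U$ vanish at $\rho=1$ and at $r=1$, so the traces vanish on all faces that do not contain $e$. The factor $\beta_i$ vanishes on the face of $K_i$ that contains $e$ and is different from $f_i$. On $f_i$, it equals $1$ if $K_i=T_{i+1}$ and $-1$ if $K_i=T_i$. Thus, on $f_i$,
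\begin{align*}
\phi_e(g)|_{T_{i+1}}-\phi_e(g)|_{T_i}=(\mD U)_i+\big(X_i-(\mD U)_i\big)=\chi_eg_i,
\end{align*}
as claimed.
\end{proof}

\subsubsection{Choice of the element constants}
The right-hand side of \eqref{eq:lift} contains the $L^2$ norm of $\psi$, whereas \eqref{eq:elembound} controls only the gradient of $\phi^*$. We would therefore like to subtract from $\phi^*$ its element means. These are unknown, and we replace them by a solution of the least-squares problem
\begin{align}
\label{eq:graph}
c_h\in\operatorname*{arg\,min}_{c\in P_0^{-1}(\Th)}\ \big|\lambda-\ju{c}\big|_h^2.
\end{align}
The next lemma describes its matrix. On an edge patch, we identify $c\in P_0^{-1}(\Th)$ with the vector of its values on $T_1,\dots,T_n$.

\begin{lem}
\label{lem:const}
For all $c\in P_0^{-1}(\Th)$ and $e\in\Eh$,
\begin{align}
\label{eq:Le}
|\ju{c}|_e^2=c^\top\mL_ec,\qquad\text{where}\quad\mL_e:=\frac{h_e}{6}\,\mM\,\Gamma(\mI+\Gamma)^{-1},
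\end{align}
and
\begin{align}
\label{eq:const}
\|\mu^{1/2}\nabla_h\phi_e(\ju{c})\|_{\omega_e}\leq C\,|\ju{c}|_e.
\end{align}
The matrix $\mL_e$ is symmetric, its kernel is spanned by $\mathbf 1$, and its off-diagonal entries are nonpositive.
\end{lem}

\begin{proof}
For $g=\ju{c}$ we have $X=\bar X=\chi_e\mD c$ and $Y=\chi_e(c-c_0\mathbf 1)$ with some $c_0\in\mathbb{R}$. Since $S_0=0$, it follows that $U=\sum_\nu q_\nu(q_\nu^\top\mM c)S_{\gamma_\nu}\chi_e$, and \eqref{eq:Sd} gives \eqref{eq:Le}. In \eqref{eq:basic}, the term $\bar X-\mD Y$ vanishes, and
\begin{align*}
h_e\|\delta X\|_\mN^2\leq Ch_e|\mD c|_\mN^2\leq Ch_e|\Gamma c|_\mM^2\leq C\,c^\top\mL_ec,
\end{align*}
because $\gamma^2\leq\gamma/(1+\gamma)$ for $0\leq\gamma\leq\frac12$. This proves \eqref{eq:const}.

The symmetry and the kernel of $\mL_e$ follow from the properties of $\Gamma$. For the signs, we apply the identity
\begin{align*}
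\frac{\sqrt x}{1+\sqrt x}=\frac1\pi\int_0^\infty\Big(1-\frac{s}{x+s}\Big)\frac{\dd s}{\sqrt s\,(1+s)},\qquad x\geq0,
\end{align*}
to the diagonalisable matrix $\mA$. For $s>0$, the matrix $\mA+s\mI$ has nonpositive off-diagonal entries and positive row sums, so its inverse is entry-wise nonnegative. The integrand therefore has nonpositive off-diagonal entries, and the same holds for $\Gamma(\mI+\Gamma)^{-1}$ and $\mL_e$.
\end{proof}

The matrix of the normal equations of \eqref{eq:graph} is assembled from the $\mL_e$. It is thus the Laplacian of a graph with nonnegative weights, whose nodes are the elements, and in which only elements with a common edge can be linked. It has at most $C$ nonzero entries per row and does not depend on $k$ or $k'$. Its kernel consists of the global constants, so $\ju{c_h}$ is unique.

\subsection{Summary of the algorithm}
\label{sec:summary}
The estimator is computed in five steps.

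\emph{Step 1.} On each element, solve \eqref{eq:elem} for $\vhH$.

\emph{Step 2.} On each internal face, solve \eqref{eq:face} for $\lambda_f$.

\emph{Step 3.} For each edge, diagonalise the matrix \eqref{eq:A}, whose order is the number of elements around the edge. The maps $g\mapsto\phi_e(g)$ and $g\mapsto|g|_e$ are then given explicitly by \eqref{eq:Spoly} and \eqref{eq:E}--\eqref{eq:semi}.

\emph{Step 4.} Choose $c\in P_0^{-1}(\Th)$. The \emph{robust estimator} uses $c=c_h$ from \eqref{eq:graph}. The \emph{local estimator} uses $c=0$.

\emph{Step 5.} Set
\begin{align*}
\vtHdel(c):=\vhH+\sum_{e\in\Eh}\nabla_h\phi_e(\lambda-\ju{c}),
\end{align*}
and evaluate $\eta_h(c):=(\sum_{T\in\Th}\eta_T(c)^2)^{1/2}$, where
\begin{align}
\label{eq:eta}
\eta_T(c):=\|\mu^{1/2}\vhH\|_T+\sum_{e\in\Eh:\,e\subset\partial T}\|\mu^{1/2}\nabla\phi_e(\lambda-\ju{c})\|_T.
\end{align}

\begin{rem}
No singular quadrature is needed. The matrix $J^{-\top}$ in \eqref{eq:norm} is polynomial in $(r,t)$, since $\det J$ is constant. The components of $\delta\phi_e(\lambda-\ju{c})$ and $\delta_2U$ are finite sums of terms $p(\rho,t)r^\alpha$ with polynomials $p$ and exponents $\alpha\in\{0,\dots,k'+2\}+\{0,\gamma_1,\dots,\gamma_n\}$. The terms with $\alpha=0$ cancel, because the norms $\|\cdot\|_*$ are finite. The integrals in \eqref{eq:graph} and \eqref{eq:eta} therefore reduce to integrals of polynomials and to $\int_0^1r^{\alpha-1}\dd r=1/\alpha$ with $\alpha>0$. This is why the edge contributions are kept separate in \eqref{eq:eta}. The three theorems below also hold for the smaller indicators $\|\mu^{1/2}\vtHdel(c)\|_T$.
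\end{rem}

\subsection{Reliability and robust efficiency}
\label{sec:eff}
The upper bound does not depend on how $c$ is chosen.

\begin{thm}[reliability]
\label{thm:rel}
Let $k'\geq k\geq1$ and let A1 and A2 hold. For every $c\in P_0^{-1}(\Th)$, the field $\vH_h+\vtHdel(c)$ belongs to $H(\curl;\Omega)$ and has curl $\vj$, and
\begin{align*}
\|\mu^{1/2}(\vH-\vH_h)\|_\Omega\leq\|\mu^{1/2}\vtHdel(c)\|_\Omega\leq\eta_h(c).
\end{align*}
\end{thm}

\begin{proof}
Lemma~\ref{lem:lift} applies to $g=\lambda-\ju{c}$ with $\psi=\phi^*-c$. Since the $\chi_e$ sum to one, the function $\sum_e\phi_e(g)\in H^1(\Th)$ has the jumps $\lambda-\ju{c}$. The claims now follow from \eqref{eq:equil}, Theorem~\ref{thm:PS}, and the triangle inequality.
\end{proof}

The following theorem is our main result.

\begin{thm}[robust efficiency]
\label{thm:eff}
Let $k'\geq k\geq1$, let A1 and A2 hold, and let $c_h$ solve \eqref{eq:graph}. Then
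\begin{align}
\label{eq:main}
\|\mu^{1/2}(\vH-\vH_h)\|_\Omega\leq\eta_h(c_h)\leq C\,\|\mu^{1/2}(\vH-\vH_h)\|_\Omega,
\end{align}
where $C$ depends only on the shape-regularity of $\Th$. In particular, $C$ is independent of $\mu$, $k$, $k'$, $\Omega$, and the mesh size. More generally, for every $c\in P_0^{-1}(\Th)$,
\begin{align}
\label{eq:inexact}
\eta_h(c)\leq C\big(\|\mu^{1/2}(\vH-\vH_h)\|_\Omega+|\ju{c-c_h}|_h\big).
\end{align}
\end{thm}

\begin{proof}
\emph{1.} Let $c^*\in P_0^{-1}(\Th)$ consist of the element means of $\phi^*$. The Poincar\'e inequality on a single element and \eqref{eq:elembound} give
\begin{align}
\label{eq:cstar}
\|\phi^*-c^*\|_{1,T}&\leq C\|\vH-\vH_h\|_T &&\forall T\in\Th.
\end{align}
Lemma~\ref{lem:lift} with $\psi=\phi^*-c^*$ then shows that, for all $e\in\Eh$,
\begin{align}
\label{eq:ideal}
\|\mu^{1/2}\nabla_h\phi_e(\lambda-\ju{c^*})\|_{\omega_e}+|\lambda-\ju{c^*}|_e\leq C\|\mu^{1/2}(\vH-\vH_h)\|_{\omega_e}.
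\end{align}

\emph{2.} For any $c$, we have $\phi_e(\lambda-\ju{c})=\phi_e(\lambda-\ju{c^*})+\phi_e(\ju{c^*-c})$ by linearity. Using \eqref{eq:elembound}, \eqref{eq:ideal} and \eqref{eq:const} in \eqref{eq:eta}, we find
\begin{align}
\label{eq:anyc}
\eta_T(c)\leq C\sum_{e\subset\partial T}\Big(\|\mu^{1/2}(\vH-\vH_h)\|_{\omega_e}+|\ju{c^*-c}|_e\Big).
\end{align}

\emph{3.} By \eqref{eq:graph}, $\lambda-\ju{c_h}$ is orthogonal to $\ju{c^*-c_h}$ in the bilinear form of $|\cdot|_h$. Each element lies in twelve patches, so \eqref{eq:ideal} gives
\begin{align*}
|\ju{c^*-c_h}|_h\leq|\lambda-\ju{c^*}|_h\leq C\|\mu^{1/2}(\vH-\vH_h)\|_\Omega.
\end{align*}
We square \eqref{eq:anyc}, sum over $T$, and split $c^*-c=(c^*-c_h)+(c_h-c)$. This proves \eqref{eq:inexact}. Taking $c=c_h$ and using Theorem~\ref{thm:rel}, we obtain \eqref{eq:main}.
\end{proof}

To analyse the local estimator, call a sequence of elements of $\Te$ a \emph{chain} if consecutive members share a face. Let $Q_e\geq1$ be the smallest number such that any two elements $T,T'\in\Te$ are joined by a chain on which
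\begin{align*}
\mu\geq Q_e^{-1}\min\{\mu_T,\mu_{T'}\}.
\end{align*}
Clearly $Q_e\leq\max_{\omega_e}\mu/\min_{\omega_e}\mu$. The case $Q_e=1$ is quasi-monotonicity around $e$. It occurs, whatever the values of $\mu$, if at most three sectors of constant permeability meet at an internal edge, or at most two at a boundary edge.

\begin{thm}[local efficiency]
\label{thm:loc}
Let $k'\geq k\geq1$ and let A1 and A2 hold. Then, for all $T\in\Th$,
\begin{align*}
\eta_T(0)\leq C\sum_{e\subset\partial T}Q_e^{1/4}\,\|\mu^{1/2}(\vH-\vH_h)\|_{\omega_e},
\end{align*}
where $C$ depends only on the shape-regularity of $\Th$.
\end{thm}

\begin{proof}
In view of \eqref{eq:anyc}, it suffices to show that
\begin{align}
\label{eq:cloc}
|\ju{c^*}|_e^2\leq CQ_e^{1/2}\|\mu^{1/2}(\vH-\vH_h)\|_{\omega_e}^2.
\end{align}

\emph{1.} Let $x\in\mathbb{R}^n$, and let $T_l$ be an element of largest permeability in $\Te$. Each $T_i$ is joined to $T_l$ by a chain that crosses fewer than $n$ faces, each at most once, and the weights in $\mN$ of these faces are at least $\mu_i/Q_e$. The Cauchy--Schwarz inequality gives $\mu_i(x_i-x_l)^2\leq nQ_e|\mD x|_\mN^2$, and hence $|x-x_l\mathbf 1|_\mM\leq nQ_e^{1/2}|\mD x|_\mN$. Since $\mM\Gamma$ is symmetric and annihilates $\mathbf 1$, we get from \eqref{eq:Gamma} that
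\begin{align*}
\frac6{h_e}\,x^\top\mL_ex\leq x^\top\mM\Gamma x\leq|x-x_l\mathbf 1|_\mM\,|\Gamma x|_\mM\leq\frac n4\,Q_e^{1/2}\,|\mD x|_\mN^2.
\end{align*}

\emph{2.} The jump $\ju{\phi^*}_f=\lambda_f$ has mean zero, so $\ju{c^*}_f$ is the mean of $-\ju{\phi^*-c^*}_f$ over $f$. The scaled trace inequality and \eqref{eq:cstar} give
\begin{align*}
h_e(\mD c^*)_i^2\leq C\big(\|\vH-\vH_h\|_{T_i}^2+\|\vH-\vH_h\|_{T_{i+1}}^2\big),\qquad i\in I.
\end{align*}
Multiplying by $m_i$ and summing, we obtain $h_e|\mD c^*|_\mN^2\leq C\|\mu^{1/2}(\vH-\vH_h)\|_{\omega_e}^2$. Together with part~1 and \eqref{eq:Le}, this proves \eqref{eq:cloc}.
\end{proof}

\begin{rem}
Problem \eqref{eq:graph} may be solved approximately. With $Q:=\max_eQ_e$, the bounds \eqref{eq:ideal} and \eqref{eq:cloc} give $|\ju{c_h}|_h\leq|\lambda|_h\leq CQ^{1/4}\|\mu^{1/2}(\vH-\vH_h)\|_\Omega$. By \eqref{eq:inexact}, any $c$ with $|\ju{c-c_h}|_h\leq Q^{-1/4}|\ju{c_h}|_h$ can therefore replace $c_h$ in \eqref{eq:main}. For a mesh with $N$ elements, the randomised Laplacian solver of \cite{spielman14} reaches this accuracy in an expected number of $O(N(\log N)^{O(1)}\log(2Q))$ arithmetic operations. The upper bound is guaranteed for any output of the solver.
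\end{rem}

\section{Two examples}
\label{sec:examples}
Our estimator departs from earlier ones by its singular functions and its graph problem. We now show that some ingredient of each kind is necessary. In both examples, $\Omega$ is a box made of unit cubes, each of which is split into six tetrahedra in the standard (Kuhn) way, and $\mu$ takes the values $1$ and $\eps\in(0,\frac14]$. In this section, constants may depend on the example, but not on $\eps$.

\subsection{Piecewise polynomial equilibration is not robust}
The equilibrated fields of \cite{braess08,gedicke20,gedicke21,chaumont23b} lie in $R_q(\Th)$ for some $q$ that does not depend on $\mu$. For the following example, the efficiency index of every such field grows at least like the square root of the contrast. This includes the best one, obtained by solving a global dual problem.

\begin{thm}
\label{thm:poly}
There are a domain $\Omega$, a mesh $\Th$, a divergence-free $\vj\in D_1(\Th)$, and a union of elements $B$ with the following property. If $\mu=1$ on $B$ and $\mu=\eps$ elsewhere, then $Q_e=1$ for all $e\in\Eh$ and, for all $k,q\geq1$,
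\begin{align*}
\|\mu^{1/2}(\vH-\vH_h)\|_\Omega\leq C\eps^{1/2},\qquad
\min_{\substack{\vtH\in R_q(\Th)\\ \nabla\times\vtH=\vj}}\|\mu^{1/2}(\vtH-\vH_h)\|_\Omega\geq\kappa_q-C\eps^{1/2},
\end{align*}
where $\kappa_q>0$ depends only on $q$.
\end{thm}

\begin{proof}
Let $\Omega:=(-1,2)^2\times(-1,1)$, and let $B$ be the union of the cubes
\begin{align*}
B_1&:=[0,1]\times[-1,0]\times[0,1], & B_2&:=[1,2]\times[0,1]\times[-1,0],\\
B_3&:=[0,1]\times[1,2]\times[0,1], & B_4&:=[-1,0]\times[0,1]\times[-1,0].
\end{align*}
Each cube contains one side of the square $\Sigma:=[0,1]^2\times\{0\}$, and two cubes have at most one point in common. The elements of $B$ around any edge thus lie in a single cube and form a chain, so $Q_e=1$.

Let $\vG\in R_1(\Th)$ have the same edge integrals as $\nabla x_1$ on the edges in $B_1$, and zero integrals on all other edges. Then $\vG=\nabla x_1$ in $B_1$, $\vG=\vzero$ in the other three cubes, and the circulation of $\vG$ around $\partial\Sigma$ is one. Set $\vj:=\nabla\times\vG$.

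The function $\zeta:=\sum_{e\subset B_1}\chi_e$ has no jumps and so belongs to $H^1(\Omega)$ by Lemma~\ref{lem:mult}. It equals one in $B_1$ and zero in the other three cubes. Hence $\vG-\nabla(\zeta x_1)$ vanishes in $B$ and has curl $\vj$. Theorem~\ref{thm:PS} with $\vw=\vzero$ gives $\|\mu^{1/2}\vH\|_\Omega\leq C\eps^{1/2}$. By Galerkin orthogonality, the same bound holds for $\vH_h$ and for $\vH-\vH_h$.

If $\vtH\in R_q(\Th)$ has curl $\vj$, then $\vtH-\vG$ is the gradient of a continuous piecewise polynomial. So $\vtH$ also has circulation one around $\partial\Sigma\subset B$. This circulation is a linear functional of $\vtH|_B$, which ranges over a finite-dimensional space. Therefore $\|\mu^{1/2}\vtH\|_\Omega\geq\|\vtH\|_B\geq\kappa_q$, and the triangle inequality completes the proof.
\end{proof}

In this example, by Theorem~\ref{thm:loc}, even the local estimator $\eta_h(0)$ is robust.

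\subsection{The exponent $1/4$ is optimal for local estimators}
Following \cite{li26}, we say that an estimator $\eta=(\sum_T\eta_T^2)^{1/2}$ on a given mesh has \emph{range} $\ell$ if each $\eta_T$ is determined by the restrictions of $\mu$, $\vj$ and $\vu_h$ to the patch formed by $T$ and $\ell$ layers of surrounding elements. The estimator $\eta_h(0)$ has range one, and its efficiency index is at most $C\eps^{-1/4}$. The next theorem is a magnetostatic counterpart of the main result of \cite{li26}. The strategy of comparing two coefficients under a load that the discretisation does not see is taken from there.

\begin{thm}
\label{thm:nonlocal}
Let $\ell,k\geq1$ and $k'\geq k+3$. There are a box $\Omega$, meshed as above, and a number $\kappa>0$ such that the following holds for all sufficiently small $\eps$. If an estimator $\eta$ of range $\ell$ satisfies
\begin{align*}
C_{\mathrm{rel}}^{-1}\|\mu^{1/2}(\vH-\vH_h)\|_\Omega\leq\eta\leq C_{\mathrm{eff}}\|\mu^{1/2}(\vH-\vH_h)\|_\Omega
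\end{align*}
for all data with A1, A2 and $\mu_T\in\{\eps,1\}$, then $C_{\mathrm{rel}}C_{\mathrm{eff}}\geq\kappa\,\eps^{-1/4}$.
\end{thm}

\begin{proof}
\emph{1.} For an integer $L\geq3$, let $\Omega:=(-1,L+1)^2\times(0,1)$ and
\begin{gather*}
B_1:=[0,L]\times[-1,0]\times[0,1],\qquad B_2:=[-1,0]\times[0,L]\times[0,1],\\
B_3:=\{\vx\in\overline\Omega:\max\{x_1,x_2\}\geq L\},\qquad B:=B_1\cup B_2\cup B_3.
\end{gather*}
The bars $B_1$ and $B_2$ touch along one mesh edge $e$, which we orient arbitrarily, and $B_3$ joins their far ends through faces. Let $\mu^{(1)}=1$ on $B_1\cup B_2$ and $\mu^{(2)}=1$ on $B$, and let both equal $\eps$ elsewhere.

Put $v_0:=\min\{1,\max\{0,2-x_1\}\}$. Let $\vG_0\in R_1(\Th)$ have the edge integrals of $\nabla v_0$ on the edges in $B_1$ and zero integrals on all other edges. Set $\psi:=v_0$ in $B_1$ and $\psi:=0$ in $B_2\cup B_3$. Then $\vG_0=\nabla_h\psi$ in $B$, and $\psi$ does not jump across faces shared by two elements of $B$.

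On each element $T$ outside $B$, define $\psi\in P_{k+2}(T)$ as a sum with one term for each face $f$ that $T$ shares with an element of $B$. This term is the cubic bubble of $f$ times a polynomial $E_{f,T}\,p$ with $p\in P_{k-1}(f)$, and $p$ is chosen so that $\ju{\psi}_f$ is orthogonal to $P_{k-1}(f)$. This orthogonality then holds on all internal faces. On the same elements, add to $\vG_0$ the quartic element bubble times the field in $P_{k-1}(T)^3$ for which the resulting field $\vG$ has the same moments against $P_{k-1}(T)^3$ as $\nabla\psi$. In $B$, set $\vG:=\vG_0$.

Then $\vG\in H(\curl;\Omega)$. The field $\vj:=\nabla\times\vG\in D_{k+3}(\Th)$ is independent of $\eps$ and supported in $\{\max\{x_1,x_2\}\leq2\}$. For $\vw\in R_{k,0}(\Th)$,
\begin{align*}
(\vj,\vw)_\Omega=(\vG,\nabla\times\vw)_\Omega=(\nabla_h\psi,\nabla\times\vw)_\Omega=\sum_{f\in\Fhin}(\ju{\psi}_f,\vn_f\cdot\nabla\times\vw)_f=0.
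\end{align*}
Thus $\vu_h=\vzero$ for both permeabilities. Let $\sigma_1$ and $\sigma_2$ be the two energy errors.

\emph{2.} The field $\vG-\nabla v_0$ vanishes in $B_1\cup B_2$. Hence $\sigma_1\leq C\eps^{1/2}$ by Theorem~\ref{thm:PS}.

\emph{3.} For $\mu^{(2)}$, write $\vH=\vG-\nabla v$ with $v\in H^1(\Omega)$, so that $\|\nabla v\|_\Omega\leq C+\eps^{-1/2}\sigma_2$. The function $w:=\psi-v$ satisfies $\|\nabla_hw\|_B\leq\sigma_2$. It has no jumps across faces shared by two elements of $B$, and $B$ is connected through such faces. After adding a constant to $v$, the Poincar\'e inequality therefore gives $\|w\|_B\leq C\sigma_2$.

Choose $T,T'\in\Te$ with $T\subset B_1$ and $T'\subset B_2$. In the coordinates of $e$, let $z$ be the angular mean of $(\chi_ew)|_T$ minus that of $(\chi_ew)|_{T'}$. Then $z$ vanishes at $r=1$, and $\|\delta_2z\|_*\leq C\sigma_2$ by Lemma~\ref{lem:mult}. Since $\psi=1$ on $T$ and $\psi=0$ on $T'$, the function $\chi_e-z$ is $\chi_e$ times the difference of the angular means of $v$ on $T$ and $T'$. As $v$ has no jumps, applying \eqref{eq:mean} and \eqref{eq:norm} along a chain from $T$ to $T'$ gives $\|\chi_e-z\|_*\leq C\|\nabla v\|_{\omega_e}$. Now \eqref{eq:Sd} and \eqref{eq:Sc} with $\gamma=\eps^{1/2}$ and $y=\chi_e$ yield
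\begin{align*}
\tfrac13\eps^{1/4}\leq\|\delta_2S_\gamma\chi_e\|_*\leq C\sigma_2+C\eps^{1/2}\big(1+\eps^{-1/2}\sigma_2\big).
\end{align*}
Hence $\sigma_2\geq C^{-1}\eps^{1/4}$ for small $\eps$.

\emph{4.} Fix $L$ so large that no patch of $\ell$ layers meets both $B_3$ and the support of $\vj$. If the patch of $T$ misses $B_3$, the two problems have the same data on it, and so the same $\eta_T$. Otherwise, $\vj$ and $\vu_h$ vanish on the patch. For either permeability, $\eta_T$ then has the same value as for the problem with zero current, and this value is zero by efficiency. So $\eta$ is the same for both problems, and
\begin{align*}
C^{-1}\eps^{1/4}\leq\sigma_2\leq C_{\mathrm{rel}}\,\eta\leq C_{\mathrm{rel}}C_{\mathrm{eff}}\,\sigma_1\leq C\,C_{\mathrm{rel}}C_{\mathrm{eff}}\,\eps^{1/2}.
\end{align*}
This proves the claim.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
For N\'ed\'elec elements of any degree and any piecewise constant permeability, the energy error admits a computable, constant-free upper bound that overestimates it by at most a factor depending on the shape-regularity of the mesh. The bound requires singular functions on edge patches and one graph Laplacian system. Piecewise polynomials of fixed degree cannot replace the former. Without the latter, the best possible growth is the fourth root of the contrast, and our local estimator attains it uniformly in the degree.

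The efficiency estimate for $\eta_h(c_h)$ is global; we have proved element-wise efficiency only for $\eta_h(0)$. We have not computed the constant $C$ or tested the method numerically, so the size of the efficiency index in practice remains to be studied. The minimum of $\eta_h(c_h)$ and any earlier constant-free estimator also satisfies \eqref{eq:main}, and it is never worse than either. An analogous construction for conforming approximations of three-dimensional diffusion problems is a natural next question.

\appendix
\section{Stability of the extension from a face}
The boundedness of the operator \eqref{eq:E} from $H^{1/2}(f)$ to $H^1(T)$ is classical \cite{munoz97}. We give a short proof in the form needed above.

\begin{lem}
\label{lem:ext}
Let $f\in\Fhin$ have the neighbours $T^\pm$, let $T\in\{T^+,T^-\}$, and let $\psi\in H^1(\Th)$ be such that $g:=\ju{\psi}_f$ is a polynomial. Then
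\begin{align*}
\|E_{f,T}\,g\|_{1,T}\leq C\big(\|\psi\|_{1,T^+}+\|\psi\|_{1,T^-}\big),
\end{align*}
where $C$ depends only on the shape-regularity of $\Th$.
\end{lem}

\begin{proof}
We transfer $\psi$ from the other neighbour to $T$ by the affine map that fixes $f$ pointwise. This shows that $g$ is the trace of some $v\in H^1(T)$ with $\|v\|_{1,T}\leq C(\|\psi\|_{1,T^+}+\|\psi\|_{1,T^-})$. Definition \eqref{eq:E} is invariant under affine maps. By scaling, we may therefore assume that $T$ is the unit tetrahedron, $f=\hat f\times\{0\}$ with $\hat f$ the unit triangle, and $\vp=(0,0,1)$.

Extend $v$ boundedly to $H^1(\mathbb{R}^3)$, and denote its trace on $\{x_3=0\}$ again by $g$. Then $\|g\|_{H^{1/2}(\mathbb{R}^2)}\leq C\|v\|_{1,T}$, and $E_{f,T}\,g$ is the restriction to $T$ of
\begin{align*}
V(x',x_3):=2\int_{\hat f}g(x'+x_3y)\dd y,\qquad(x',x_3)\in\mathbb{R}^2\times(0,1).
\end{align*}
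The Fourier transform of $V$ in $x'$ is $\hat g(\xi)K(x_3\xi)$, where $K(\xi):=2\int_{\hat f}\exp(\mathrm{i}\xi\cdot y)\dd y$ satisfies $|K|\leq1$. For a unit vector $\omega$, the function $s\mapsto K(s\omega)$ is a one-dimensional Fourier transform of the density of $\omega\cdot y$ for $y$ uniformly distributed in $\hat f$. This density is bounded by $2\sqrt2$ and supported in $[-1,1]$. By Plancherel's theorem, $s\mapsto K(s\omega)$ is thus bounded in $H^1(\mathbb{R})$, uniformly in $\omega$. The substitution $s=x_3|\xi|$ gives
\begin{align*}
\int_0^1\Big((1+|\xi|^2)|K(x_3\xi)|^2+\big|\partial_{x_3}[K(x_3\xi)]\big|^2\Big)\dd x_3\leq C(1+|\xi|).
\end{align*}
Multiplying by $|\hat g(\xi)|^2$ and integrating over $\xi$, we obtain $\|V\|_{H^1(\mathbb{R}^2\times(0,1))}\leq C\|g\|_{H^{1/2}(\mathbb{R}^2)}$, which proves the lemma.
\end{proof}

\end{document}
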